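\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal bounds for intertwined polynomials and rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakovich proved a conjecture of Favre and Gauthier stating that the polynomials having an iterate intertwined with an iterate of a given polynomial of degree $d$ form at most $r(d)$ families. We show that for $d\ge3$ the optimal value of $r(d)$ is the larger of $\tau(2d)-2$ and $\max_{e<d}\tau(e)$, where $\tau$ counts divisors. We also extend the uniform finiteness to all rational functions other than Latt\`es maps, for which it fails. In this setting the optimal constant equals $\sigma(2d)+\tau(2d)-5$ for all large even $d$, where $\sigma$ is the sum of divisors. For odd $d$ we determine it up to a bounded factor.
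\end{abstract}

\maketitle

\section{Introduction}

Invariant curves of the endomorphisms
\[
(A_1,A_2)\colon (z_1,z_2)\mapsto (A_1(z_1),A_2(z_2))
\]
of $(\C\PP^1)^2$ were classified by Medvedev and Scanlon \cite{ms} for polynomials and by Pakovich \cite{ic} for rational functions. This paper concerns the question of how many essentially different $A_2$ admit such a curve when $A_1$ is given and passing to iterates is allowed.

Two rational functions $A_1,A_2$ of degree at least two are \emph{intertwined} if $(A_1,A_2)$ has an irreducible periodic curve dominating both factors. Let $\I(A)$ be the set of rational functions having an iterate intertwined with an iterate of $A$. For a polynomial $A$, let $\mathrm{Inter}(A)$ be the set of polynomials in $\I(A)$, and $\Sigma(A)$ the group of affine symmetries of the Julia set of $A$.

Favre and Gauthier bounded the number of conjugacy classes of polynomials of degree $d$ intertwined with a given one \cite[Theorem~3.46]{fg}, and conjectured a description of the whole of $\mathrm{Inter}(A)$. Their conjecture was proved by Pakovich \cite[Theorem~1.1]{int}: for every polynomial $A$ of degree $d$ there are polynomials $B_1,\dots,B_r$, with $r$ bounded in terms of $d$, such that each element of $\mathrm{Inter}(A)$ is conjugate to some $\mu\circ B_i^{\circ n}$ with $\mu\in\Sigma(B_i)$. No explicit bound is stated in \cite{int}. We write $r(d)$ for the least possible bound, and $\tau(n)$, $\sigma(n)$ for the number and the sum of the divisors of $n$.

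\begin{theorem}\label{t1}
We have $r(2)=2$, and for every $d\ge3$
\[
r(d)=\max\Bigl\{\tau(2d)-2,\ \max_{e<d}\tau(e)\Bigr\}.
\]
\end{theorem}

In particular, $r(d)=2^{(1+o(1))\log d/\log\log d}$.

To pass to rational functions, we put two functions in the same \emph{class} if an iterate of one is conjugate to an iterate of the other, and denote by $\cl(A)$ the number of classes in $\I(A)$. A function is \emph{special} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or $\pm T_d$. Non-special polynomials in one class have affinely equivalent Julia sets, so they belong, up to conjugacy, to a single family $\mu\circ B^{\circ n}$ (see \cite{ss} or \cite[Section~3.2]{int}). Hence a uniform bound for $\cl(A)$ generalizes Pakovich's theorem.

Let $R(d)$ be the supremum of $\cl(A)$ over all rational functions of degree $d$ that are not Latt\`es maps. Let $\lambda(d)$ be the largest number of subgroups of an abelian group of order $d$ with at most two generators. Here and below, the constants implied by $O$, $\ll$ and $\asymp$ are absolute.

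\begin{theorem}\label{t2}
The number $R(d)$ is finite for every $d\ge2$. Moreover:
\begin{enumerate}
\item[(a)] For all sufficiently large even $d$,
\[
R(d)=\sigma(2d)+\tau(2d)-5,
\]
and a function $A$ of degree $d$ attains this value if and only if $A\in\I(A_d)$, where $A_d=(z^d-1)/(z^d+1)$.
\item[(b)] For odd $d$, we have $R(d)\asymp r(d)+\lambda(d)$.
\end{enumerate}
\end{theorem}

Thus the maximal order of $R(d)$ is $d\log\log d$, whereas $R(d)\le d^{1/2+o(1)}$ for odd $d$. Latt\`es maps have to be excluded, since for them $\cl(A)=\infty$ (Example~\ref{lat}). We do not determine the exact value of $R(d)$ for odd or small even $d$.

Earlier finiteness results for rational functions concern the semiconjugacies from a fixed function, without passing to iterates \cite{fin}, decompositions of iterates of tame functions \cite{tame}, and periods of curves for a fixed pair of functions \cite{per}. The proof in \cite{int} depends on properties of polynomials which, as is shown there, fail for rational functions. Our main tool is Lemma~\ref{main}: if many subfields of a rational function field are far from being nested, then the ramification over their intersection is close to that of a covering of Euclidean orbifolds. A related phenomenon for irreducible fiber products is the ``almost Galois'' ramification in the work of Neftin and Zieve \cite{nz}. The averaging over balls in our proof is modeled on the isoperimetric argument of Coulhon and Saloff-Coste \cite{cs}. The dihedral symmetries of iterates of bicritical maps, which make $A_d$ extremal, were studied by Koch, Lindsey and Sharland \cite{kls}.

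In Section~2 we recall the necessary results on semiconjugacies and restate the problem in terms of fields. In Section~3 we describe these fields by means of Euclidean orbifolds. Theorems~\ref{t1} and~\ref{t2} are proved in Sections~4 and~5.

\section{Semiconjugacies and fields}

\subsection{Generalized Latt\`es maps}
Composing correspondences and taking a periodic component, one sees that $B\in\I(A)$ is an equivalence relation. It preserves both the property of being special and that of being a Latt\`es map (see \cite[Section~4]{mil} and \cite[Section~4]{ic}). If $A$ is special but not Latt\`es, then $\I(A)$ consists of two classes, those of $z^d$ and $T_d$.

A function $A$ is a \emph{generalized Latt\`es map} if there is an orbifold $\nu\colon\C\PP^1\to\mathbb N$, with $\{\nu>1\}$ finite and nonempty, such that
\begin{equation}\label{gl}
\nu(A(z))=\nu(z)\gcd\bigl(\deg_zA,\nu(A(z))\bigr)\quad\text{for all }z.
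\end{equation}
All special functions have this property, and a function has it if and only if its iterates do \cite[Section~2.3]{ic}.

\begin{theorem}[Pakovich]\label{pak}
\textup{(a)} For every non-special $B$ there are a function $\widetilde B$ that is not a generalized Latt\`es map and a Galois covering $\theta\in\C(z)$ such that $B\circ\theta=\theta\circ\widetilde B$.

\textup{(b)} If $A$ and $B\in\I(A)$ are not generalized Latt\`es maps, then $A^{\circ k}=U\circ V$ and $B^{\circ l}=V\circ U$ for some $k,l\ge1$ and $U,V\in\C(z)$.
\end{theorem}

For (a), see \cite[Theorem~4.14]{ic} or \cite[Theorem~2.2]{per}. Part (b) is \cite[Theorem~1.1]{ic} applied to iterates, with $U=A_1\circ X_1\circ Y_2$ and $V=X_2\circ Y_1$ in the notation used there.

The ratio $|X^{-1}(t)|/\deg X$ does not increase when $X$ is replaced by $X\circ Y$. Hence the limit
\[
\rho_B(t)=\lim_{n\to\infty}|(B^{\circ n})^{-1}(t)|/(\deg B)^n
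\]
exists, is the same for all iterates of $B$, and is less than $1$ exactly on the postcritical set. This monotonicity and the Riemann--Hurwitz formula give
\begin{equation}\label{rho}
\sum_t(1-\rho_B(t))=2,\qquad
\rho_{V\circ W}(t)=\frac1{\deg V}\sum_{y\in V^{-1}(t)}\rho_{W\circ V}(y).
\end{equation}
If $B$ is non-special, then for some $c<1$ the finite set $\{\rho_B\le c\}$ has at least three points. So only finitely many M\"obius transformations commute with an iterate of $B$.

\subsection{The tower of a rational function}
Fix a non-special function $A$ of degree $d$. In studying $\I(A)$ we may and do assume, by Theorem~\ref{pak}(a), that $A$ is not a generalized Latt\`es map. Take transcendental elements $x_i$, $i\in\Z$, with $x_{i+1}=A(x_i)$, and put
\[
K_i=\C(x_i),\qquad \Omega=\bigcup_iK_i.
\]
Let $S$ be the $\C$-automorphism of $\Omega$ with $Sx_i=x_{i+1}$.

By a \emph{field} we mean a subfield $L$ with $\C\subsetneq L\subset K_i$ for some $i$. By L\"uroth's theorem it is the function field of a sphere, whose points we call points of $L$. We write $[F,N]$ for the set of fields $L$ with $F\subset L\subset N$. Put $\delta(L)=[K:L]/[K:K_0]$, where $K$ is any field containing $L$ and $K_0$. Then $\delta(SL)=d\,\delta(L)$.

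A field $L=\C(y)$ is \emph{periodic} if $S^kL\subset L$ for some $k\ge1$, and \emph{invariant} if $SL\subset L$. In the periodic case $S^ky=B(y)$ with $B\in\I(A)$, and we say that $L$ \emph{represents} the class of $B$. This class depends only on the $S$-orbit of $L$. For an invariant field $J$, let $\LL(J)$ be the set of fields containing some $S^iJ$. It is closed under $S^{\pm1}$, composita and finite intersections. Put $\LL_0=\LL(K_0)$. All fields in $\LL_0$ are periodic.

Let $\mathcal C$ be the group of $\C$-automorphisms of $\Omega$ commuting with a positive power of $S$. A field $L$ with $S^kL\subset L$ lies in $\LL_0$ if and only if $\bigcup_iS^{-ki}L=\Omega$. Therefore $\mathcal C$ preserves $\LL_0$, and an isomorphism between two fields of $\LL_0$ commuting with a power of $S$ extends uniquely to an element of $\mathcal C$. In particular, \emph{two fields of $\LL_0$ represent the same class if and only if they lie in one $\mathcal C$-orbit.}

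\begin{lemma}\label{gal}
Let $N=\C(z)$ be a Galois extension of a field $F$, with group $G$ of M\"obius transformations. Suppose that $S^kF\subset F$ and $S^kz=B(z)$ with $B$ rational. Then $B\circ g=\varphi(g)\circ B$ for an endomorphism $\varphi$ of $G$. Choose $j\ge1$ such that $\varphi^j$ is idempotent, and let $G_0$ and $G_1$ be its kernel and image. Then $G_1$ commutes with $B^{\circ j}$, and $F\supset S^{kj}(N^{G_1})$. If $H\subset G$ and the fixed field $N^H$ is periodic, then $H=(H\cap G_0)(H\cap G_1)$.
\end{lemma}

\begin{proof}
The group $G$ fixes $S^kF$, so it preserves the Galois extension $S^kN$ of this field. This defines $\varphi$. The assertions about $G_1$ follow from $B^{\circ j}\circ g=\varphi^j(g)\circ B^{\circ j}$. If $N^H$ is periodic, then $\varphi^i(H)\subset H$ for some $i\ge1$. Hence $\varphi^j(H)=\varphi^{ij}(H)\subset H$, which gives the last assertion.
\end{proof}

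\section{Fields and Euclidean orbifolds}

\subsection{Sheets and blocks}
For fields $F\subset K$, the \emph{sheets} of $K/F$ are the $F$-embeddings of $K$ into its Galois closure. The monodromy group permutes them transitively. For $L\in[F,K]$, an \emph{$L$-block} consists of all sheets with a given restriction to $L$. The fields in $[F,K]$ correspond in this way to the invariant partitions of the set of sheets, and any one $L$-block determines $L$. A nonempty intersection of an $L$-block and an $L'$-block is an $LL'$-block. We give each sheet the \emph{weight} $\delta(K)$, so that an $L$-block has weight $\delta(L)$.

For each point $t$ of $F$, fix a point of the Galois closure over $t$. A sheet $x$ pulls it back to a point of $L$, whose ramification index over $F$ we write as $1/u^L_t(x)$. A point of index $e$ arises from exactly $e$ of the $L$-blocks. We have $u_t^L\ge u_t^K$, and the Riemann--Hurwitz formula reads
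\begin{equation}\label{rh}
\delta(K)\sum_{t,x}\bigl(1-u_t^L(x)\bigr)=2\delta(F)-2\delta(L).
\end{equation}

\begin{lemma}\label{pack}
Let $k>0$, let $c$ be a positive integer, and let $Z$ be a set of sheets of weight at most $ck$. The number of fields $L\in[F,K]$ with $k/2<\delta(L)\le k$ having a block inside $Z$ is bounded in terms of $c$ alone.
\end{lemma}

\begin{proof}
First, the number of extensions of degree at most $a$ of a field $L$ inside $K$ is bounded in terms of $a$. Indeed, a branch point of such an extension contributes at least $[K:L]/a$ to the total ramification $2[K:L]-2$ of $K/L$. So all these extensions are unramified outside one set of fewer than $2a$ points.

Now choose a block in $Z$ for each of the given fields. Any $4c$ of these blocks with pairwise intersections of weight less than $k/(8c)$ would have a union of weight greater than $2ck-ck$, which is impossible. A maximal family with such small intersections therefore comes from fewer than $4c$ fields $L_i$. For each given $L$, some compositum $M=LL_i$ then satisfies $\delta(M)\ge k/(8c)$. Since $[M:L_i]\le8c$, there are boundedly many possibilities for $M$. The chosen $L$-block is a union of $M$-blocks, and $Z$ contains at most $8c^2$ of these.
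\end{proof}

\subsection{Flat extensions}
A \emph{Euclidean orbifold} on a field $F$ is a function $\nu$ on the points of $F$, with values in $\mathbb N\cup\{\infty\}$, such that $\sum_t(1-1/\nu(t))=2$. Its signature is one of
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
Recall also that a sum $\sum(1-1/\nu_i)$ greater than $2$ is at least $2+1/42$.

An extension $M\supset F$ is \emph{flat} over $(F,\nu)$ if the index $e_q$ of each point $q$ of $M$ over a point $t$ with $\nu(t)<\infty$ divides $\nu(t)$. Then $\nu_M(q)=\nu(t)/e_q$ is a Euclidean orbifold on $M$, and $M/F$ is a covering of orbifolds. By Abhyankar's lemma, a compositum of flat extensions is flat.

For any $K\supset F$, put
\[
\kappa_K=\delta(K)\sum_{t,x}\Bigl|u_t^K(x)-\frac1{\nu(t)}\Bigr|
=\delta(K)\sum_{t}\sum_{p\mapsto t}\Bigl|1-\frac{e_p}{\nu(t)}\Bigr|,
\]
where $p$ runs over the points of $K$. By \eqref{rh}, the same expression without absolute values equals $2\delta(K)$, and $\kappa_{K'}\le\kappa_K+2\delta(K)$ for $K'\supset K$. We say that $(F,\nu)$ has \emph{defect at most $s$} if $\kappa_K\le s$ for all sufficiently large $K$. In particular, if $N$ is flat over $(F,\nu)$, then the defect is at most $4\delta(N)$.

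Call a pair $(t,x)$ \emph{bad} if $\nu(t)<\infty$ and $u_t^K(x)\ne1/\nu(t)$. For such a pair the difference is at least $1/42$ in absolute value. A sheet is bad if it occurs in a bad pair.

\begin{lemma}\label{def}
Let $(F,\nu)$ have defect at most $s$.
\begin{enumerate}
\item[(a)] If $(F,\nu')$ has defect at most $s'$ and $s+s'<\delta(F)/12$, then $\nu'=\nu$.
\item[(b)] For large $K$, the bad sheets have total weight at most $42s$, and each non-flat $M\in[F,K]$ has a block consisting of bad sheets. Hence every $M\supset F$ with $\delta(M)>42s$ is flat. For flat $M$, the defect of $(M,\nu_M)$ is at most $s$.
\item[(c)] If $F$ is invariant, then $\delta(F)\le42ds$. Consequently, any Euclidean orbifold on an invariant field has a largest flat extension, of degree at most $168d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\delta(F)|1/\nu(t)-1/\nu'(t)|\le s+s'$, while both reciprocals are multiples of $1/12$. Part (b) follows from the two expressions for $\kappa_K$: if $e_q\nmid\nu(t)$, then every sheet giving rise to $q$ is bad.

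For (c), suppose that $\delta(F)>42ds$. Then $M=S^{-1}F$ is flat over $(F,\nu)$ by (b). The orbifold on $M$ obtained by transporting $\nu$ by $S^{-1}$ has defect at most $s/d$, so it equals $\nu_M$ by (a). Thus the rational function induced by $S$ on $F$ is a self-covering of a Euclidean orbifold. Such a function is special \cite{mil}, which is impossible in $\I(A)$. The last assertion follows on taking $s=4\delta(N)$ for a flat extension $N$.
\end{proof}

Let $\mathcal E$ be a finite family of fields whose intersection $F$ is not $\C$. For a field $K$ containing them, let $\beta(\mathcal E)$ be the weight of the union of the $L$-blocks, $L\in\mathcal E$, through one sheet of $K/F$. By inclusion--exclusion this number is independent of $K$, and it does not decrease when $\mathcal E$ is enlarged.

\begin{lemma}\label{main}
Suppose that $\delta(L)\le k$ for all $L\in\mathcal E$ and $\beta(\mathcal E)\ge10^5k$. Then $F$ carries a Euclidean orbifold of defect at most $1000k$.
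\end{lemma}

\begin{proof}
Fix $K$ and rescale $\delta$ so that $\delta(K)=1$. Then $k\ge1$. Write $n=[K:F]$, $\beta=\beta(\mathcal E)$ and $u_t=u_t^K$, and let $G$ be the monodromy group.

Join two sheets if they lie in one $L$-block for some $L\in\mathcal E$. The resulting graph is $G$-invariant, and it is connected because $F=\bigcap_{L\in\mathcal E}L$. Its closed unit balls have $\beta$ vertices. The unit balls about every third vertex of a geodesic are disjoint, so the size of a ball of integer radius $\ell\ge1$ satisfies
\[
v(\ell)\ge\min\{n,\ell\beta/3\}.
\]
Consider the pseudometric
\[
\Delta(x,y)=\frac n{|G|}\sum_{g\in G}\sum_t|u_t(gx)-u_t(gy)|.
\]
By \eqref{rh}, we have $\sum_{t,x}(u_t^L(x)-u_t(x))\le2k$ for $L\in\mathcal E$, with nonnegative terms. Since $u_t^L$ is constant on $L$-blocks, it follows that $\Delta\le4k$ on edges. Hence $\Delta\le4k\ell$ on the $G$-invariant set of pairs at distance at most $\ell$. Averaging over this set gives
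\begin{equation}\label{ball}
\frac1{v(\ell)}\sum_{\operatorname{dist}(x,y)\le\ell}\ \sum_t|u_t(x)-u_t(y)|\le4k\ell.
\end{equation}

First take $\ell=\lceil3n/\beta\rceil\le4n/\beta$, so that $v(\ell)=n$. Then some sheet $y$ satisfies
\begin{equation}\label{close}
\sum_{t,x}|u_t(x)-u_t(y)|\le16kn/\beta<n/6000.
\end{equation}
By \eqref{rh}, the sum $\sum_t(1-u_t(y))$ differs from $2$ by less than $1/6000+2/n<1/42$. So the function $t\mapsto1/u_t(y)$ is either a Euclidean orbifold or has signature $(m,m')$ or $(2,2,m)$ with $m,m'>42$. Replacing $m$ and $m'$ by $\infty$, we obtain a Euclidean orbifold $\nu$. By \eqref{close}, the number $b$ of bad pairs is less than $n/2$.

Next take $\ell=\lfloor6b/\beta\rfloor+1$, so that $v(\ell)\ge2b$. For a bad pair $(t,x)$, at least half of the sheets $x'$ in the ball about $x$ have $u_t(x')=1/\nu(t)$. Therefore \eqref{ball} gives
\[
b/84\le4k+24kb/\beta,
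\]
whence $b\le400k$. The differences $u_t(x)-1/\nu(t)$ add up to $2$ and are negative only for bad pairs. Thus $\kappa_K\le2+2b$, and the defect is at most $4+2b\le1000k$.
\end{proof}

\subsection{The structure of $\LL(J)$}

\begin{proposition}\label{str}
For any invariant field $J$, there are invariant fields $F_1\supset\dots\supset F_h$, $0\le h\ll\log d$, with Euclidean orbifolds $\nu_i$ and largest flat extensions $N_i$, such that:
\begin{enumerate}
\item[(a)] All but $O(\log d)$ of the $S$-orbits in $\LL(J)$ meet one of the sets $[F_i,N_i]$.
\item[(b)] If $h>0$, then $F_0=S^{-1}F_h$ contains $F_1$, and the numbers $d_i=[F_{i-1}:F_i]$ satisfy $d_1\cdots d_h=d$ and $[N_i:F_i]\le168d_i$.
\end{enumerate}
In particular, $\LL(J)$ consists of finitely many $S$-orbits.
\end{proposition}

\begin{proof}
For $k>0$ put $\LL^k=\{L\in\LL(J):\delta(L)\le k\}$. Call $k$ \emph{wide} if $\beta(\mathcal E)\ge10^5k$ for some finite $\mathcal E\subset\LL^k$. If $k$ is not wide, then $|\LL^k\setminus\LL^{k/2}|=O(1)$ by Lemma~\ref{pack}.

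Let $k$ be wide, and let $\mathcal E$ be any family as in the definition. The intersection $F$ of all $S^{-i}L$ with $L\in\mathcal E$ and $i\ge0$ is invariant and contains some $S^jJ$. So it is the intersection of a finite subfamily of $\LL^k$ containing $\mathcal E$. Lemmas~\ref{main} and~\ref{def}(c) give $\delta(F)\le42000\,dk$.

As $\mathcal E$ may be enlarged arbitrarily, the intersection $F(k)$ of all fields in $\LL^k$ is obtained from one such $\mathcal E$. Hence $F(k)$ is invariant, $\delta(F(k))\ge10^5k$, and $F(k)$ carries a Euclidean orbifold of defect at most $1000k$. This orbifold is unique by Lemma~\ref{def}(a). Let $N(k)$ be its largest flat extension. By Lemmas~\ref{def}(b) and~\ref{pack}, all but $O(1)$ fields of $\LL^k\setminus\LL^{k/2}$ lie in $[F(k),N(k)]$. Note that $F(dk)=SF(k)$ and $N(dk)=SN(k)$.

Every $S$-orbit meets $\LL^k\setminus\LL^{k/2}$ for one of the $O(\log d)$ numbers $k=d/2^j>1$, $j\ge0$. Among the wide ones, choose a minimal set $k_1<\dots<k_h$ such that the interval $[F(k),N(k)]$ of each wide one is contained in a shift of some $[F(k_i),N(k_i)]$. Put $k_0=k_h/d$, $F_i=F(k_i)$ and $N_i=N(k_i)$. Only the inequality in (b) remains to be proved.

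If it fails, then $\delta(F_{i-1})>42\cdot4\delta(N_i)$. By Lemma~\ref{def}(b), the field $F_{i-1}$ is flat over $F_i$, and the induced orbifold has defect less than $\delta(F_{i-1})/42$. By Lemma~\ref{def}(a), this orbifold is $\nu_{i-1}$. Hence $[F_{i-1},N_{i-1}]\subset[F_i,N_i]$. For $h>1$ this contradicts minimality, and for $h=1$ it contradicts $\delta(N_0)<\delta(N_1)$.
\end{proof}

\begin{proposition}\label{rep}
There is an invariant field $J\subset K_0$ such that every class in $\I(A)$ is represented by a periodic field in $\LL(J)$. If $\mathcal C$ is generated by $S$, then $\LL(J)=\LL_0$.
\end{proposition}

\begin{proof}
Each element of $\mathcal C$ multiplies $\delta$ by a constant. Let $\Gamma$ be the normal subgroup preserving $\delta$. Since $\LL_0$ has finitely many $S$-orbits, the intersection $E$ of all $L\in\LL_0$ with $\delta(L)\le1$ belongs to $\LL_0$. It is invariant, and $\Gamma$ acts on it by M\"obius transformations commuting with iterates of a non-special function. This action has finite image, so $J=E^\Gamma$ is a field. It is invariant because $S$ normalizes $\Gamma$.

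For $B\in\I(A)$, take $\widetilde B$ and $\theta$ as in Theorem~\ref{pak}(a), and write $A^{\circ k}=U\circ V$, $\widetilde B^{\circ l}=V\circ U$. With $z=V(x_0)$, the field $N=\C(z)$ lies in $\LL_0$, and $F=\C(\theta(z))$ represents the class of $B$. Apply Lemma~\ref{gal} to $N/F$. The elements of $G_1$ extend to elements of $\Gamma$, so $N^{G_1}\supset S^iJ$ for large $i$. Therefore $F\in\LL(J)$. The last assertion is clear.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

\subsection{The lattice of degrees}
Suppose that $B_1\circ X=X\circ B_2$ with $B_1,B_2$ non-special. If $B_2$ is a polynomial, then $X(\infty)$ is a totally ramified fixed point of $B_1$. If $B_1$ is a polynomial, then $X^{-1}(\infty)$ is a finite completely invariant set of $B_2$, hence a single point. In either case all three functions are polynomials in suitable coordinates.

So, starting from a non-special polynomial, we may assume that the function $A$ of Section~2.2 is a polynomial, and that the field $J$ of Proposition~\ref{rep} is generated by a polynomial in $x_0$. Then all extensions within $\LL(J)$ are totally ramified at infinity, and their blocks are cosets of subgroups of a cyclic group. As in Engstrom's theorem \cite{en}, it follows that $\delta$ is injective on $\LL(J)$ and takes composita to greatest common divisors and intersections to least common multiples. Here $a\mid b$ means $b/a\in\Z$ for positive rationals $a,b$.

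Put $\D=\delta(\LL(J))$, and let $L_a$ be the field with $\delta(L_a)=a$. Every $L_a$ is invariant, since $a\mid da$. For $a\mid b$, the inclusion $L_b\subset L_a$ is given by a polynomial $P_{a,b}$ of degree $b/a$, defined up to affine maps on both sides. We have $\cl(A)\le|\D/d^{\Z}|<\infty$, and we will prove that
\begin{equation}\label{up}
|\D/d^{\Z}|\le\max\Bigl\{\tau(2d)-2,\ \max_{e<d}\tau(e)\Bigr\}.
\end{equation}
The lattice structure of polynomial semiconjugacies goes back to \cite{pj}, and the grouping of powers and Chebyshev factors used below is in the spirit of \cite{ms} and \cite{zm}.

Call a polynomial \emph{elementary} if it is $z^n$ or $T_n$ up to affine maps on both sides. Compositional factors of elementary polynomials are elementary. Ritt's second theorem \cite{ritt} takes the following form.

\begin{theorem}\label{ritt}
Let $a,b\in\D$, neither dividing the other, and put $g=\gcd(a,b)$, $l=\lcm(a,b)$. Then either $P_{g,l}$ is a Chebyshev polynomial up to affine maps, or, after possibly interchanging $a$ and $b$, there is an affine coordinate $z$ on $L_g$ such that
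\[
L_a=\C(z^n),\quad L_b=\C(Q),\quad L_l=\C(Q^n),\qquad Q=z^sW(z^n),
\]
where $W$ is a polynomial and $\gcd(s,n)=1$.
\end{theorem}

The finite critical points of an elementary polynomial are collinear, while those of $Q$ are invariant under a rotation of order $n$. Therefore
\begin{equation}\label{mon}
\text{if $n\ge3$ and $Q$ is elementary, then $Q$ is a monomial.}
\end{equation}

\begin{lemma}\label{case1}
Either $|\D/d^\Z|\le\max_{e<d}\tau(e)$, or every indecomposable $P_{y,y'}$ is elementary.
\end{lemma}

\begin{proof}
Assume that the inequality fails, and let $P_{y,y'}$ be indecomposable. We first find $a,b\in\D$ with
\begin{equation}\label{ab}
a>b,\qquad\gcd(a,y')=y,\qquad\lcm(b,y)=y'.
\end{equation}
If $y'/y$ is coprime to $d$, take $b=y'$ and $a=yd^i$ with $i$ large.

Otherwise, let $p$ be a common prime factor of $y'/y$ and $d$, and let $v_p$ be the $p$-adic valuation. As $\D/d^\Z$ is finite, the set $\{q\in\D:v_p(q)\le v_p(y)\}$ has a greatest element $a$ for divisibility, and its complement has a least element $b$. The two equalities in \eqref{ab} follow from indecomposability. The first element $q$ of any orbit with $v_p(q)>v_p(y)$ satisfies $b\mid q\mid da$. So $|\D/d^\Z|\le\tau(da/b)$, and our assumption forces $a>b$.

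Now apply Theorem~\ref{ritt} to $a,b$, noting that $g\mid y\mid y'\mid l$. In the Chebyshev case, $P_{y,y'}$ is a factor of $P_{g,l}$. In the other case $P_{a,l}$ is a power: this is immediate if $L_b=\C(z^n)$, and if $L_a=\C(z^n)$, then $\deg Q<n$, so $Q$ is a monomial. Thus $L_a/L_l$ is Galois. Since $L_y=L_aL_{y'}$, the extension $L_y/L_{y'}$ is Galois as well, and $P_{y,y'}$ is a power.
\end{proof}

\begin{lemma}\label{case2}
If every indecomposable $P_{y,y'}$ is elementary, then there is $x\in\D$ such that each $q\in\D$ satisfies $x\mid q$ or $q\mid2x$. Consequently, $|\D/d^\Z|\le\tau(2d)-2$.
\end{lemma}

\begin{proof}
An elementary polynomial of degree $n\ge3$ determines a Euclidean orbifold on its source: $(\infty,\infty)$ at $0,\infty$ for $z^n$, and $(2,2,\infty)$ at $1,-1,\infty$ for $T_n$. Its right factors of degree at least three determine the same orbifold.

All elementary $P_{x,y}$ of degree at least three with a given $x$ determine one orbifold $\nu_x$ on $L_x$. Indeed, to compare $P_{x,y}$ and $P_{x,y'}$, we may pass to right factors whose degrees are $4$ or odd primes. Then either $y=y'$, or the degrees are coprime and $P_{x,\lcm(y,y')}$ is elementary by Theorem~\ref{ritt} and \eqref{mon}.

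Suppose that $x\nmid q$ and $q\nmid2x$, so that $\lcm(x,q)/x\ge3$. Let $g\in\D$ be a maximal proper divisor of $x$ divisible by $\gcd(x,q)$. Then $P_{g,x}$ is indecomposable and elementary, so $u=x/g$ is prime. Replacing $q$ by $\lcm(q,g)$, we get $\gcd(x,q)=g$ and $q/g\ge3$. Choose $q$ minimal with these two properties. Then $P_{g,q}$ is either indecomposable or of the form $P\circ(z-z_0)^2$ with $P$ indecomposable.

We claim that $P_{g,l}$ is elementary, where $l=\lcm(x,q)$. By Theorem~\ref{ritt}, only the following cases need to be considered.
\begin{itemize}
\item $L_q=\C(z^n)$ and $L_x=\C(Q)$. Here $n\ge3$, so $Q$ is a monomial by \eqref{mon}.
\item $L_x=\C(z^u)$ and $L_q=\C(Q)$, with $u\ge3$. If $Q$ is indecomposable, it is a monomial by \eqref{mon}. If $Q=P\circ(z-z_0)^2$, then $z_0=0$, since the subleading coefficient of $Q$ vanishes. Then $P$ also has the form $z^sW(z^u)$ with $u\nmid s$, and \eqref{mon} applies to $P$.
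\item $L_x=\C(z^2)$ and $L_q=\C(Q)$. Here $Q$ is an odd function, hence indecomposable and elementary. So $Q=cz^n$ or $Q=cT_n(c'z)$, and $Q^2$ is elementary.
\end{itemize}
This proves the claim. It follows that $\nu_x$ and $\nu_g$ are defined, and that $L_g$ is a proper flat extension of $(L_x,\nu_x)$ with induced orbifold $\nu_g$.

If no $x$ had the required property, we could repeat this step indefinitely, contrary to Lemma~\ref{def}(c). Given such an $x$, take in each orbit the first element $q$ divisible by $x$. Then $q/d$ divides $2x$, so $q/x$ is a divisor of $2d$ other than $d$ and $2d$.
\end{proof}

The two lemmas prove \eqref{up}.

\subsection{Extremal polynomials}
For a polynomial $B$ of degree $d$ with Green function $G_B$, let
\[
\mathcal G(B)=\{d^jG_B(c): j\in\Z,\ B'(c)=0,\ G_B(c)>0\}.
\]
Two polynomials of degree $d$ with the same Julia set differ by an affine map on the left \cite[Section~3.2]{int}. So $\mathcal G(B)$ depends only on the Julia set up to affine equivalence.

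If $B_1\circ X=X\circ B_2$ with $X$ a polynomial, then
\begin{equation}\label{green}
\mathcal G(B_1)=\deg X\cdot\mathcal G(B_2).
\end{equation}
Indeed, $G_{B_1}\circ X=\deg X\cdot G_{B_2}$. A two-sided escaping orbit of $B_2$ contains only finitely many critical points of $X$. By the chain rule, it contains a critical point of $B_2$ if and only if its image contains one of $B_1$.

\begin{example}\label{ex1}
Let $1\le e<d$ and $A=z^{d-e}(z+c)^e$, with $|c|$ large. Exactly one critical point escapes, so $\mathcal G(A)$ is a single coset of $d^\Z$. For $m\mid e$, the polynomial $B_m=z^{d-e}(z^m+c)^{e/m}$ satisfies $A\circ z^m=z^m\circ B_m$. Since $1\le m<d$, formula \eqref{green} shows that these $\tau(e)$ polynomials have pairwise inequivalent Julia sets.
\end{example}

\begin{example}\label{ex2}
Let $A=cT_d$, with $|c|$ large. As $G_A(c)=G_A(-c)>0$, the set $\mathcal G(A)$ is again a single coset. Let $m\mid2d$ and $m<d$. If $m\mid d$, then $T_m\circ A\in\C[T_d]\subset\C[T_m]$. Otherwise $m$ is even, and $T_m\circ A\in\C[T_d^2]=\C[T_{2d}]\subset\C[T_m]$. Thus $T_m\circ A=B_m\circ T_m$ for a polynomial $B_m$. By \eqref{green}, we obtain $\tau(2d)-2$ pairwise inequivalent Julia sets.
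\end{example}

\begin{proof}[Proof of Theorem~\ref{t1}]
All members of a family $\mu\circ B^{\circ n}$ have the same Julia set, and the polynomials sharing the Julia set of a non-special polynomial form one such family \cite[Section~3.2]{int}. So for non-special $A$ the number of families needed is the number of Julia sets in $\mathrm{Inter}(A)$ up to affine equivalence, which is at most $\cl(A)$. By Examples~\ref{ex1} and~\ref{ex2}, its maximum is the right-hand side of \eqref{up}. This equals $1$ for $d=2$ and is at least $2$ for $d\ge3$. For special $A$ exactly two families are needed, one of powers and one of Chebyshev polynomials \cite[Section~6]{int}.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

\subsection{Counting in a flat extension}
Put $\tau^*(x)=\max_{n\le x}\tau(n)$. Removing a prime factor shows that $\tau^*(2x)\le2\tau^*(x)$. The number $\lambda(n)$ is the largest number of lattices between two planar lattices of relative index $n$. Concatenating intervals of divisors, or of lattices, gives
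\begin{equation}\label{add}
f(ab)\ge f(a)+f(b)-1\qquad\text{for }f=\tau^*\text{ and }f=\lambda.
\end{equation}
A lattice has boundedly many overlattices of bounded index, so intersecting with a subgroup of index $j$ gives $\lambda(jn)\ll\lambda(n)$ for $j\le1000$. Finally, $\Z/n_1\times\Z/n_2$ has $\sum_{a\mid n_1,\,b\mid n_2}\gcd(a,b)$ subgroups, whence $\lambda(n)\le\sqrt n\,\tau(n)^2$. The dihedral group $D_n$ of order $2n$ has $\sigma(n)+\tau(n)$ subgroups, in at most $3\tau(n)$ conjugacy classes.

\begin{lemma}\label{count}
In Proposition~\ref{str}, let $c_i$ be the number of classes represented by periodic fields in $[F_i,N_i]$. Then $c_i\ll d_i^{3/2}$, and one of the following holds:
\begin{enumerate}
\item[(a)] $c_i\ll\tau^*(d_i)+\lambda(d_i)$;
\item[(b)] $d$ is even and $c_i\le\sigma(2d)-2d+2\tau(2d)$;
\item[(c)] $d$ is even and $A_d\in\I(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
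Write $F=F_i$, $N=N_i$, $\nu=\nu_i$ and $M=F_{i-1}$.

\emph{Suppose first that all values of $\nu$ are finite.} We claim that $j=[NM:M]\le1000$. Let $q$ be a point of $M$ of index $e_q$ over $t$, and put $\nu'(q)=\nu(t)/\gcd(\nu(t),e_q)$. At most $12$ sheets of $N/F$ have index different from $\nu(t)$ over $t$, since $\nu_N$ has at most four singular points, each of index at most three. The sheets of $NM/M$ restrict injectively to sheets of $N/F$. So, by Abhyankar's lemma, at least $j-12$ of them have index $\nu'(q)$ over $q$, and
\[
(j-12)\sum_q\bigl(1-1/\nu'(q)\bigr)\le2j-2.
\]
If $j>1000$, the sum is less than $2+1/42$, hence at most $2$. But $1/\nu'(q)\le e_q/\nu(t)$ and $\sum_q(1-e_q/\nu(t))=2$, so $e_q\mid\nu(t)$ for all $q$. Then $M\subset N$ and $j\le168$, a contradiction. This proves the claim. Note that $[N:F]$ divides $[NM:F]=jd_i$.

The fields in $[F,N]$ correspond to the groups $\Pi$ between two crystallographic groups $\Pi_N\subset\Pi_F$ of affine maps of $\C$. There are at most $\lambda(jd_i)\ll\lambda(d_i)$ possibilities for the translation lattice $\Lambda$ of $\Pi$. The group $\Pi$ is generated by $\Lambda$ and one map $\zeta z+v$ with $\zeta^{12}=1$. As $N$ has genus zero, we may assume that $\Pi_N$ contains a rotation $\omega z$ with $\omega\ne1$. Taking a commutator gives $(1-\omega)v\in\Lambda$, which leaves at most four choices for $v$ modulo $\Lambda$. Thus (a) holds.

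\emph{Suppose now that $\nu$ takes the value $\infty$.} Its fundamental group is infinite cyclic or infinite dihedral. So either $N/F$ is given by a power or a Chebyshev polynomial, or it is Galois with group $G=D_n$. In the first case there are $\tau([N:F])$ intermediate fields, and (a) holds. In the second case $c_i\le\sigma(n)+\tau(n)\ll d_i^{3/2}$, and we may assume that $n\ge4$.

The extension $N\cdot SN$ of $F$ is Galois. Its group is a finite group of M\"obius transformations mapping onto $D_n$, hence dihedral. So this extension has the same three branch points as $N/F$ and is flat. By maximality, $SN\subset N$, and we may use the notation of Lemma~\ref{gal} with $k=1$.

If $G_0$ consists of rotations, then $n=n_0n_1$ with $n_0=|G_0|$ coprime to $n_1$, and $G_1\cong D_{n_1}$. Periodic fields conjugate under $G_1$ represent the same class. Hence $c_i\le3\tau(n_0)\tau(n_1)=3\tau(n)$, and (a) holds.

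Assume that $G_0$ contains a reflection. As $|G_0|$ divides a power of $d$, the degree $d$ is even. The group $\varphi(G)$ is abelian, for otherwise $\varphi$ would send all reflections to reflections. So $\ker\varphi$ contains the squares of all rotations. Its order divides $d$, and therefore $n\mid2d$. If $n<2d$, then (b) holds.

Let $n=2d$. If $G_0\ne G$, then $G_0\cong D_d$ contains the central involution, and $G_1$ is generated by a reflection. A subgroup with periodic fixed field either lies in $G_0$ or contains $G_1$. Thus $c_i\le\sigma(d)+\tau(d)+\tau(2d)$, and (b) holds.

Finally, let $n=2d$ and $G_0=G$. Then $\ker\varphi$ is the group of rotations of order $d$. We can choose $z$ so that
\[
G=\{\zeta z^{\pm1}:\zeta^{2d}=1\},\qquad\varphi(G)=\{\pm z^{\pm1}\},\qquad B=\mu(z^d),
\]
where $\mu$ is a M\"obius transformation normalizing $\{\pm z^{\pm1}\}$. So $\mu$ permutes the pairs $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$. It moves the first pair, since $B$ is non-special. Replacing $z$ by $iz$ if necessary, we get $\mu\{0,\infty\}=\{\pm1\}$. If $\mu\{\pm1\}=\{\pm i\}$, then $B$ commutes with $-1/z$, contrary to $G_0=G$. Hence $\mu\{\pm1\}=\{0,\infty\}$, and $B$ is $\pm A_d$ or $\pm1/A_d$. These four functions are conjugate under $\{\pm z^{\pm1}\}$, so (c) holds.
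\end{proof}

\subsection{Extremal rational functions}

\begin{proposition}\label{even}
For even $d\ge6$, we have $\cl(A_d)=\sigma(2d)+\tau(2d)-5$.
\end{proposition}

\begin{proof}
The critical orbits of $A=A_d$ are described by $\infty\mapsto1\mapsto0\mapsto-1\mapsto0$. Suppose that $\nu$ satisfies \eqref{gl}. Then $\{\nu>1\}\setminus\{\pm1\}$ is a nonempty finite set containing at least $d-2$ preimages of each of its points, which is absurd. So $A$ is not a generalized Latt\`es map.

From \eqref{rho} we find that $\rho_A$ takes the distinct values $\frac1d$, $\frac{d-1}{d+1}$, $\frac{d-1}{d(d+1)}$ at the postcritical points $1,0,-1$. Hence the identity is the only M\"obius transformation commuting with an iterate of $A$.

Write $z=x_0$, $G=\{\zeta z^{\pm1}:\zeta^{2d}=1\}$ and $V=\{\pm z^{\pm1}\}$, and put
\[
F=K_0^G=\C(z^{2d}+z^{-2d}),\qquad F'=K_0^V=\C(z^2+z^{-2}).
\]
We have $A(1/z)=-A(z)$, and $A(\zeta z)=1/A(z)$ for $\zeta^d=-1$. It follows that $F=SF'$ and $F'\supset K_2$. Give $F$ the orbifold $\nu$ of signature $(2,2,\infty)$ over which $K_0$ is flat.

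We claim that each field $L\supset F$ is contained in $K_0$ or contains $F'$. Note that all extensions of $K_0$ in $\Omega$ are unramified outside $\{0,\pm1\}$. If $L$ is flat, then $LK_0/K_0$ is also unramified outside $\{0,\infty\}$, so it is trivial. Otherwise, $L$ has a point $q$ over some $t$ with $\nu(t)<\infty$ and $e_q\nmid\nu(t)$. Every point of $LK_0$ over $q$ is then ramified over $K_0$, so it lies over $z=\pm1$. Hence it lies over the point $z^2+z^{-2}=2$ of $F'$, which is unramified over $F$. Thus some $L$-block is contained in one $F'$-block, that is, $L\supset F'$.

Each $S$-orbit in $\LL_0$ has exactly one field containing $F$ but not $F'=S^{-1}F$. By the claim, these fields are the $K_0^H$ with $H\subset G$ and $H\not\subset V$. Their number is $\sigma(2d)+\tau(2d)-5$. By Proposition~\ref{rep} and Section~2.2, it remains to show that $\mathcal C$ is generated by $S$.

The group $G$ has $2d+1$ subgroups of order two, at most $d+1$ of any other given order, and at most five of any given order at least $d$. All fields in $\LL_0$ have the form $S^iK_0^H$, with $\delta=d^i|H|$, and a given value of $\delta$ occurs for at most two values of $i$. So a value outside $2d^\Z$ is taken by at most $d+6<2d+1$ fields. Of the fields with $\delta=2d^i$, all but at most five lie in $K_i$.

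For $\gamma\in\mathcal C$, the field $\gamma K_0$ has at least $2d+1$ subfields of index two in $\LL_0$. By the above, two of them are also subfields of index two of some $K_i$. Their compositum is $\gamma K_0=K_i$. Then $S^{-i}\gamma$ acts on $K_0$ as a M\"obius transformation commuting with an iterate of $A$, whence $\gamma=S^i$.
\end{proof}

\begin{proposition}\label{odd}
For odd $d\ge3$, we have $R(d)\ge\lambda(d)-11$.
\end{proposition}

\begin{proof}
Take an elliptic curve $E$ without complex multiplication and a subgroup $T_0\subset E$ of order $d$ with $\lambda(d)$ subgroups. For $T\subset T_0$, let $V_T\colon E/\pm\to(E/T)/\pm$ be the induced rational function, and write $V_{T_0}=U_T\circ V_T$. For $T\ne0$, the critical values of $V_T$ are the four branch points of $E/T\to(E/T)/\pm$. Each has $(|T|+1)/2$ preimages, and these lie in the set $Z$ of preimages of the critical values of $V_{T_0}$.

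Choose a M\"obius transformation $\mu$ such that the postcritical set of $A=\mu\circ V_{T_0}$ avoids $Z$. This amounts to countably many Zariski open conditions, and each of them can be satisfied. Indeed, given a critical value $v$ of $V_{T_0}$, take distinct $y,y'\notin Z$ with a common image $w$ under $V_{T_0}$, and require $\mu(v)=y$, $\mu(w)=y'$. The orbit of $\mu(v)$ is then $\{y,y'\}$.

The functions $B_T=V_T\circ\mu\circ U_T$ belong to $\I(A)$. By \eqref{rho}, the function $\rho_{B_T}$ equals $(|T|+1)/(2|T|)$ at the critical values of $V_T$ and is at least $1-2/|T|$ elsewhere. For a Latt\`es map all values of $\rho$ are reciprocals of integers, so $B_{T_0}$ and $A$ are not Latt\`es maps.

For $|T|\ge7$, the minimum of $\rho_{B_T}$ determines $|T|$, and the four points where it is attained determine $E/T$. Since $E$ has no complex multiplication, these data determine $T$. At most $1+4+6$ subgroups of $T_0$ have order less than $7$.
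\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Special functions other than Latt\`es maps have $\cl(A)=2$. For non-special $A$, Propositions~\ref{str} and~\ref{rep} give
\[
\cl(A)\le c_1+\dots+c_h+O(\log d).
\]
By Lemma~\ref{count}, it follows that $R(d)$ is finite.

Let $d$ be even, and suppose that $A_d\notin\I(A)$. At most one $d_i$ exceeds $\sqrt d$, and the others contribute $O(d^{3/4}\log d)$ in total. Lemma~\ref{count} therefore gives
\[
\cl(A)\le\sigma(2d)-2d+O(d^{3/4}\log d).
\]
Together with Proposition~\ref{even}, this proves (a).

Let $d$ be odd. Then Lemma~\ref{count} and \eqref{add} give $\cl(A)\ll\tau^*(d)+\lambda(d)+\log d$, and $\log d\ll\tau^*(d)\le2r(d)$. Conversely, $R(d)\ge r(d)$ by Examples~\ref{ex1} and~\ref{ex2}, and $R(d)\ge\lambda(d)-11$ by Proposition~\ref{odd}. This proves (b).
\end{proof}

\begin{example}\label{lat}
Let $A$ be a Latt\`es map of degree $d$. It is a quotient of a self-map $\alpha$ of a torus $E$, which becomes a group endomorphism once a fixed point is chosen as the origin. Any finite subgroup $T\subset E$ of order coprime to $d$ is preserved by an iterate of $\alpha$. This iterate induces on $(E/T)/\pm$ an element of $\I(A)$ whose postcritical set determines $E/T$. The curves $E/T$ fall into infinitely many isomorphism classes, so $\cl(A)=\infty$.
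\end{example}

\end{document}
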